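\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conclusion}[Theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Thesis}[Theorem]{Thesis}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Discussion}[Theorem]{Discussion}
\newtheorem{Notation}[Theorem]{Notation}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\II}{\mathrm{II}_1}
\begin{document}

\title[Non-existence of universal $\II$ factors]{Non-existence of universal
$\II$ factors, and the strict order property}
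\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\II$ factor is universal if it contains a copy of every $\II$ factor of no
larger density. We prove that there is none of regular density $\lambda$ when
$\mu^+<\lambda<2^\mu$ for some $\mu$. In fact no tracial von Neumann algebra of
density $\lambda$ contains all the hyperfinite $\II$ factors of density
$\lambda$. The same holds for singular $\lambda<2^{<\lambda}$ which is not a
fixed point of the aleph function. We also prove that every $\II$ factor has
the strict order property and the olive property. This settles problems left
open by Farah, Hirshberg and Vignati. It follows that $\II$ factors are maximal
in Keisler's order.
\end{abstract}

\maketitle

\section*{Table of Contents}

\noindent \S0 - INTRODUCTION

\noindent \S1 - THE TEST GROUPS LIVE IN A POWER OF $S_3$

\noindent \S2 - GROUPS WITH A BI-INVARIANT METRIC; NON-EXISTENCE OF UNIVERSALS

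\noindent \S3 - BACK TO $\II$ FACTORS

\noindent \S4 - SINGULAR DENSITIES

\noindent \S5 - THE STRICT ORDER PROPERTY

\noindent \S6 - SATURATED ULTRAPOWERS

\noindent \S7 - OPEN PROBLEMS

\noindent REFERENCES

\section{Introduction}

\noindent{\bf Context.}\quad The non-existence theorems use only closed
unbounded sets and the first facts on group von Neumann algebras. Continuous
logic (see \cite{BBHU}, \cite{FHS2}) is needed for the statements about
theories, and property (T) only from \S5 on. The notation is collected at the
end of this section.
\medskip

Ozawa \cite{Oz} proved that there is no universal separable $\II$ factor. His
proof counts continuum many groups with property (T), and so it applies to
every density below $2^{\aleph_0}$. On the other side, if
$\lambda=2^{<\lambda}>\aleph_0$ then general model theory provides a universal
$\II$ factor of density $\lambda$ (see \ref{4.3}). The problem is what happens
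when $\lambda\ge 2^{\aleph_0}$ and GCH fails below $\lambda$.

Call a regular $\lambda$ {\em far from GCH} if $\mu^+<\lambda<2^\mu$ for some
$\mu$. Kojman and Shelah \cite{KS} showed, by guessing clubs, that in such
$\lambda$ there is no universal linear order, and no universal model of a
countable theory with the strict order property. Shelah and Usvyatsov \cite{SU}
carried this over to metric structures with SOP$_4$, including Banach spaces
under isometries. Shelah \cite{Sh:ol} found another sufficient condition, the
olive property, which covers groups and locally finite groups. Farah, Hirshberg
and Vignati \cite{FHV} obtained the non-existence theorem for C$^*$-algebras.
For $\II$ factors they left it open, and with it the question whether these
have the strict order property, SOP$_4$ or the olive property. The order
property was known from Farah, Hart and Sherman \cite{FHS1}.

All these questions have a positive answer, which can be summed up in

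\begin{Thesis}
For universality and for classification, $\II$ factors are at least as
complicated as linear orders.
\end{Thesis}

The two main results are the following.
\medskip

\noindent{\bf Theorem A.}\ {\em Let $\lambda$ be far from GCH, or let $\lambda$
be singular with $\lambda<\aleph_\lambda$ and $\lambda<2^{<\lambda}$. For every
tracial von Neumann algebra $M$ of density $\le\lambda$ there is a hyperfinite
$\II$ factor of density $\lambda$ with no non-zero $*$-homomorphism into $M$.}
\medskip

\noindent{\bf Theorem B.}\ {\em The theory of a tracial von Neumann algebra
which is not of type {\rm I} has the strict order property, {\rm TP}$_2$, and
the olive property.}
\medskip

If $\lambda=\lambda^{\aleph_0}$, the unitary group of $M$ has at most $\lambda$
elements, so in this case the regular half of Theorem A can be deduced from
\cite{Sh:ol}. In general it cannot: if $\aleph_\omega$ is a strong limit and
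$\lambda=\aleph_{\omega+2}<2^{\aleph_\omega}$, the unitary group may have
$2^{\aleph_\omega}$ elements, and Ozawa's count does not help either. Below the
continuum, what is new is that the factors which fail to embed are hyperfinite.
This suggests

\begin{Thesis}
Far from GCH, the obstruction to universality does not come from rigidity. It
is already present in metabelian groups of exponent $6$.
\end{Thesis}

In \S1 we define the groups, and find a configuration which cannot occur, even
approximately, in a group with a bi-invariant metric. Its shape is that of the
olive property of \cite{Sh:ol}.

In \S2 we guess clubs and bound the number of our groups which embed in one
metric group of density $\lambda$. In \S3 we pass to factors, and in \S4 to
singular $\lambda$; the use of covering numbers for this follows \cite{KS} and
\cite[\S8]{Sh:552}. For limit cardinals other than singular fixed points we get
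a necessary and sufficient condition.

In \S5 we prove the strict order property. The formula used has quantifiers, so
embeddings need not preserve it; this is why Theorem A needs a separate proof.
In \S6 we determine which regular ultrapowers are saturated. The cardinals
which we do not cover are listed in \S7.

\begin{Notation}
A {\em tracial algebra} is a von Neumann algebra $M$ with a faithful normal
tracial state $\tr$. Its {\em density} is the least size of a subset which is
dense for $\|x\|_2=\tr(x^*x)^{1/2}$. It is {\em hyperfinite} if it has an upward
directed family of finite dimensional $*$-subalgebras with dense union. Its
unitary group is $U(M)$.

A {\em metric group} is a group $\Gamma$ with a metric $d$ invariant under left
and right translations, for example $U(M)$ with $\|u-v\|_2$. In a metric group
conjugations and inversion are isometries, and
\[d(g_1\cdots g_k,\ h_1\cdots h_k)\le\sum_i d(g_i,h_i).\]
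An {\em embedding} of a group into $\Gamma$ is any one-to-one homomorphism.
\end{Notation}

\begin{Notation}
The letters $\mu,\kappa,\lambda,\chi$ stand for infinite cardinals, and
$(\alpha,\beta)$ for an open interval of ordinals. For $\kappa\le\lambda$ with
$\kappa$ regular, $\cov(\lambda,\kappa^+,\kappa^+,\kappa)$ is the least size of
a family $\mathcal Y\subseteq[\lambda]^{\le\kappa}$ such that each member of
$[\lambda]^{\le\kappa}$ is included in a union of fewer than $\kappa$ members of
$\mathcal Y$. It is $1$ if $\kappa=\lambda$.
\end{Notation}

\section{The test groups live in a power of $S_3$}

We want a group to remember a well ordering together with some sets, in such a
way that ``this interval misses that set'' is an equation. Elements with
disjoint supports commute, so a power of a finite non-Abelian group will do.

\begin{Definition}\label{1.1}
\begin{enumerate}
\item $T=\{s,t,r\}$ is the set of the three transpositions in $S_3$. For
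$h\in T$ let $\sigma h=shs$ and $\tau h=tht$. So
\[\sigma\tau s=t,\qquad \tau\sigma s=r.\]
\item Let $\zeta$ be an ordinal. For $h\in T$ and $X\subseteq\zeta$, let
$h[X]\in (S_3)^\zeta$ be $h$ on $X$ and $1$ elsewhere.
\item For a sequence $\bar Z=\langle Z_\alpha:\alpha<\zeta\rangle$ of subsets of
$\zeta$, let $G(\bar Z)$ be the subgroup of $(S_3)^\zeta$ generated by
\[y_\alpha=s[(\alpha,\zeta)],\qquad z_\alpha=t[Z_\alpha],\qquad
w_{\alpha,h}=h[\{\alpha\}]\qquad(\alpha<\zeta,\ h\in T).\]
We put $\bar a_\alpha=(y_\alpha,z_\alpha,w_{\alpha,s},w_{\alpha,t},w_{\alpha,r})$.
\end{enumerate}
\end{Definition}

\begin{Claim}\label{1.2}
The group $G(\bar Z)$ is locally finite and metabelian, satisfies $x^6=1$, and
has cardinality $|\zeta|$ if $\zeta$ is infinite. For $h\in T$ we have:
\begin{description}
\item[(a)] $y_\alpha w_{\xi,h}y_\alpha^{-1}=w_{\xi,\sigma h}$ if $\alpha<\xi$,
\item[(b)] $y_\beta w_{\xi,h}y_\beta^{-1}=w_{\xi,h}$ if $\xi<\beta$,
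\item[(c)] $z_\delta w_{\xi,h}z_\delta^{-1}=w_{\xi,\tau h}$ if $\xi\in Z_\delta$,
\item[(d)] $y_\beta^{-1}y_\alpha$ commutes with $z_\delta$ if $\alpha,\beta$ lie
in an interval disjoint from $Z_\delta$.
\end{description}
\end{Claim}

\begin{proof}
Finitely many members of $(S_3)^\zeta$ are all constant on the pieces of one
finite partition of $\zeta$, so they generate a finite group. The laws of $S_3$
pass to subgroups of its powers, and the $w_{\alpha,s}$ are distinct. For
(a)--(c) look at coordinate $\xi$. For (d), the support of
$y_\beta^{-1}y_\alpha$ lies in the given interval.
\end{proof}

In $G(\bar Z)$ the hypotheses of (a)--(d) never hold together. The next lemma
says that the conclusions cannot hold together in any metric group, even
approximately.

\begin{Lemma}\label{1.3}
Assume that $\Gamma$ is a metric group, $\eta\ge0$, the elements
$y,y',z,w_s,w_t,w_r$ are in $\Gamma$, and for every $h\in T$:
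\begin{description}
\item[(a)] $d(yw_hy^{-1},w_{\sigma h})\le4\eta$,
\item[(b)] $d(y'w_hy'^{-1},w_h)\le4\eta$,
\item[(c)] $d(zw_hz^{-1},w_{\tau h})\le4\eta$,
\item[(d)] $d(uz,zu)\le6\eta$, where $u=y'^{-1}y$.
\end{description}
Then $d(w_t,w_r)\le36\eta$.
\end{Lemma}

\begin{proof}
By (b), also $d(y'^{-1}w_hy',w_h)\le4\eta$. With (a) this gives
$d(uw_hu^{-1},w_{\sigma h})\le8\eta$ for every $h$. Together with (c) we get
\[d\big((uz)w_s(uz)^{-1},w_{\sigma\tau s}\big)\le12\eta,\qquad
d\big((zu)w_s(zu)^{-1},w_{\tau\sigma s}\big)\le12\eta.\]
By (d) these two conjugates of $w_s$ are at distance $\le12\eta$. Finally,
$\sigma\tau s=t$ and $\tau\sigma s=r$.
\end{proof}

\section{Groups with a bi-invariant metric: non-existence of universals}

We need only a weak form of Shelah's club guessing \cite[Ch.~III]{Sh:g}, in
which the guess need not be closed. We include the short proof, which is his
argument of shrinking clubs.

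\begin{Fact}\label{2.1}
If $\mu^+<\kappa=\cf(\kappa)$, then there is a family $\mathcal C$ of at most
$\kappa$ subsets of $\kappa$, each of order type $\mu$, such that every club of
$\kappa$ includes a member of $\mathcal C$.
\end{Fact}

\begin{proof}
For $\delta<\kappa$ of cofinality $\mu^+$ fix a club $e_\delta$ of $\delta$ of
order type $\mu^+$. For a club $E$ of $\kappa$, let $\mathcal C(E)$ consist of
those sets $e_\delta\cap\gamma\cap E$, with $\gamma<\delta$, which have
cardinality $\mu$. It is enough to find $E$ such that every club includes a
member of $\mathcal C(E)$; we then cut each member down to its initial segment
of type $\mu$.

If there is no such $E$, choose a decreasing sequence of clubs
$\langle E_i:i<\mu^+\rangle$ such that $E_{i+1}$ includes no member of
$\mathcal C(E_i)$. Their intersection $E^*$ is a club. Let $\delta$ be a limit
point of $E^*$ of cofinality $\mu^+$. Then $e_\delta\cap E^*$ is a club of
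$\delta$, so $|e_\delta\cap\gamma\cap E^*|=\mu$ for some $\gamma<\delta$. For
each $i$ the set $e_\delta\cap\gamma\cap E_i$ is in $\mathcal C(E_i)$, hence is
not included in $E_{i+1}$. Thus a set of cardinality $\mu$ decreases strictly
$\mu^+$ times, a contradiction.
\end{proof}

\begin{Lemma}\label{2.2}
Assume that
\begin{description}
\item[(a)] $\mu^+<\kappa=\cf(\kappa)\le\lambda$,
\item[(b)] $\chi=\lambda+\cov(\lambda,\kappa^+,\kappa^+,\kappa)$.
\end{description}
Then there are groups $G_A$, for $A\subseteq\mu$, such that
\begin{description}
\item[($\alpha$)] each $G_A$ is a subgroup of $(S_3)^\kappa$ of cardinality
$\kappa$,
\item[($\beta$)] for every metric group $\Gamma$ of density $\le\lambda$, at most
$\chi$ sets $A$ are such that $G_A$ embeds into $\Gamma$.
\end{description}
\end{Lemma}

\begin{Remark}
The cardinality of $\Gamma$ may be much larger than $\chi$, and the image of
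$G_A$ need not be discrete. It matters that the topology comes from a metric:
all the $G_A$ lie in the compact group $(S_3)^\kappa$, which has weight $\kappa$.
\end{Remark}

\begin{proof}[Proof of \ref{2.2}]
Let $\mathcal C$ be as in \ref{2.1}. Choose distinct ordinals $\delta(C)<\kappa$,
for $C\in\mathcal C$, with $\delta(C)>\sup C$. If
$\langle\gamma_\varepsilon:\varepsilon<\mu\rangle$ lists $C$ in increasing order
and $A\subseteq\mu$, put
\[Z^A_{\delta(C)}=\bigcup_{\varepsilon\in A}(\gamma_\varepsilon,\gamma_{\varepsilon+1}).\]
For all other $\alpha<\kappa$ put $Z^A_\alpha=\emptyset$. Let
$G_A=G(\langle Z^A_\alpha:\alpha<\kappa\rangle)$. Clause $(\alpha)$ holds by
\ref{1.2}.

Fix $\Gamma$ and a dense $D\subseteq\Gamma$ with $|D|\le\lambda$. By (b) there is
a family $\mathcal Y$ of at most $\chi$ non-empty members of
$[D^5]^{\le\kappa}$ such that each member of $[D^5]^{\le\kappa}$ is covered by
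fewer than $\kappa$ of them. For $Y\in\mathcal Y$ fix a list
$\langle q^Y_i:i<\kappa\rangle$ of $Y$, possibly with repetitions. For $n\ge1$
and tuples $p=(y,z,w_s,w_t,w_r)$, $p'=(y',z',w'_s,w'_t,w'_r)$ from $\Gamma$,
define
\begin{align*}
R^n_0(p,p')&\iff d(yw'_hy^{-1},w'_{\sigma h})\le4/n\ \text{ for all }h\in T,\\
R^n_1(p,p')&\iff d(y'w_hy'^{-1},w_h)\le4/n\ \text{ for all }h\in T.
\end{align*}
None of this depends on $A$.

Now let $\pi_A$ embed $G_A$ into $\Gamma$. For each $\alpha<\kappa$ choose
$n^A_\alpha\ge1$ and $p^A_\alpha\in D^5$ such that
\begin{description}
\item[$\otimes_1$] $d(\pi_A(w_{\alpha,t}),\pi_A(w_{\alpha,r}))>38/n^A_\alpha$,
\item[$\otimes_2$] each coordinate of $p^A_\alpha$ is within $1/n^A_\alpha$ of the
corresponding coordinate of $\pi_A(\bar a_\alpha)$.
\end{description}
Choose $\mathcal Y_A\subseteq\mathcal Y$ of size $<\kappa$ covering
$\{p^A_\alpha:\alpha<\kappa\}$. For $n\ge1$, $Y\in\mathcal Y_A$, $i<\kappa$ and
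$\ell<2$ let
\begin{align*}
S^A(n,Y)&=\{\alpha<\kappa:n^A_\alpha=n\text{ and }p^A_\alpha\in Y\},\\
B^A_{i,\ell}(n,Y)&=\{\beta\in S^A(n,Y):R^n_\ell(q^Y_i,p^A_\beta)\}.
\end{align*}
\begin{description}
\item[$\otimes_3$] If $\alpha<\beta$ are in $S^A(n,Y)$, then
$R^n_0(p^A_\alpha,p^A_\beta)$ and $R^n_1(p^A_\alpha,p^A_\beta)$.
\end{description}
[Why? The equations \ref{1.2}(a),(b) hold for the images under $\pi_A$. Each has
four letters, and by $\otimes_2$ each letter is moved by at most $1/n$.]

Say that $\gamma<\kappa$ {\em reflects} $B\subseteq\kappa$ if either
$B\subseteq\gamma$ or $B\cap\gamma$ is unbounded in $\gamma$.
\begin{description}
\item[$\otimes_4$] There is a club $E_A$ of $\kappa$ such that for all
$\gamma\in E_A$, $n\ge1$ and $Y\in\mathcal Y_A$:
\begin{description}
\item[(i)] $\gamma$ reflects $S^A(n,Y)$, and reflects $B^A_{i,\ell}(n,Y)$ for
$i<\gamma$, $\ell<2$,
\item[(ii)] if $\alpha\in S^A(n,Y)\cap\gamma$, then $p^A_\alpha=q^Y_i$ for some
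$i<\gamma$.
\end{description}
\end{description}
[Why? Each $B\subseteq\kappa$ is reflected on a club: a tail if $B$ is bounded,
and the set of its limit points otherwise. So for a fixed pair $(n,Y)$ we get
(i) by a diagonal intersection, and (ii) by closing under one function. There
are fewer than $\kappa$ pairs.]

Choose $C\in\mathcal C$ with $C\subseteq E_A$, let $\delta=\delta(C)$, choose
$Y\in\mathcal Y_A$ with $p^A_\delta\in Y$, and put
\[\inv(A)=(C,\ n^A_\delta,\ Y,\ p^A_\delta).\]
There are at most $\chi$ possible values, so $(\beta)$ follows from
\medskip

\noindent{\bf Main Fact.}\quad The function $\inv$ is one-to-one.
\medskip

\noindent{\em Proof of the Main Fact.}\quad Suppose that $A_0\ne A_1$ and
$\inv(A_0)=\inv(A_1)=(C,n,Y,b)$. By symmetry we may fix
$\varepsilon\in A_1\setminus A_0$. We write the superscripts $0,1$ for
$A_0,A_1$ and omit $(n,Y)$. Let $\delta=\delta(C)$, let
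$\gamma_\varepsilon<\gamma_{\varepsilon+1}$ be the corresponding members of $C$,
and put $\gamma=\gamma_{\varepsilon+1}$, $J=(\gamma_\varepsilon,\gamma)$. Then
\[\gamma\in E_{A_0}\cap E_{A_1},\quad \gamma<\delta\in S^0\cap S^1,\quad
p^0_\delta=p^1_\delta=b,\quad J\cap Z^0_\delta=\emptyset,\quad J\subseteq Z^1_\delta.\]
We choose three ordinals in $J$, alternating between the two embeddings.

First, $\gamma$ reflects $S^0$ and $\delta\in S^0\setminus\gamma$, so there is
$\alpha\in S^0\cap J$.

Second, by $\otimes_4$(ii) we have $p^0_\alpha=q^Y_i$ for some $i<\gamma$. By
$\otimes_3$ for $A_0$ we have $R^n_0(q^Y_i,b)$. As $b=p^1_\delta$, this says that
$\delta\in B^1_{i,0}$. Hence there is $\xi\in B^1_{i,0}\cap J$; that is,
\[\xi\in S^1\cap J\quad\text{and}\quad R^n_0(p^0_\alpha,p^1_\xi).\]

Third, $p^1_\xi=q^Y_j$ for some $j<\gamma$. By $\otimes_3$ for $A_1$ we have
$R^n_1(q^Y_j,b)$. As $b=p^0_\delta$, this says that $\delta\in B^0_{j,1}$. Hence
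there is $\beta\in B^0_{j,1}\cap J$; that is,
\[\beta\in S^0\cap J\quad\text{and}\quad R^n_1(p^1_\xi,p^0_\beta).\]

Let $y$ and $y'$ be the first coordinates of $p^0_\alpha$ and $p^0_\beta$, let
$z$ be the second coordinate of $b$, and let $w_s,w_t,w_r$ be the last three
coordinates of $p^1_\xi$. We check the assumptions of \ref{1.3} for $\eta=1/n$.
Clauses (a) and (b) are the two relations just obtained. Clause (c) follows from
\ref{1.2}(c) in $G_{A_1}$ and $\otimes_2$, since $\xi\in Z^1_\delta$ and
$b=p^1_\delta$. Clause (d) follows from \ref{1.2}(d) in $G_{A_0}$ and
$\otimes_2$, since $\alpha,\beta\in J$ and $b=p^0_\delta$; here the equation has
six letters.

So $d(w_t,w_r)\le36/n$. By $\otimes_2$ the distance between
$\pi_{A_1}(w_{\xi,t})$ and $\pi_{A_1}(w_{\xi,r})$ is at most $38/n$. As
$n^1_\xi=n$, this contradicts $\otimes_1$.
\end{proof}

\section{Back to $\II$ factors}

An embedding of factors restricts to an embedding of unitary groups. So it
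remains to put each $G_A$ inside a suitable factor.

\begin{Theorem}\label{3.1}
Assume that
\begin{description}
\item[$(*)$] $\mu^+<\kappa=\cf(\kappa)\le\lambda$ and
$\lambda+\cov(\lambda,\kappa^+,\kappa^+,\kappa)<2^\mu$.
\end{description}
Let $M_i$, for $i<i^*<2^\mu$, be tracial algebras of density $\le\lambda$. Then
\begin{description}
\item[($\alpha$)] some subgroup $G$ of $(S_3)^\kappa$ of cardinality $\kappa$
embeds into no $U(M_i)$,
\item[($\beta$)] some hyperfinite $\II$ factor of density $\lambda$ has no
non-zero $*$-homomorphism into any $M_i$.
\end{description}
\end{Theorem}

\begin{proof}
$(\alpha)$\ Each $U(M_i)$ is a metric group of density $\le\lambda$. By \ref{2.2},
at most $\chi\cdot|i^*|<2^\mu$ sets $A$ are such that $G_A$ embeds into one of
them. Let $G=G_A$ for any other $A$.

$(\beta)$\ Let $G'=G\times\bigoplus_\lambda\mathbb Z/2\mathbb Z$, and let $W$ be
the restricted wreath product $(\mathbb Z/2\mathbb Z)\wr G'$. It is locally
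finite and has cardinality $\lambda$. As $G'$ is infinite, every non-trivial
conjugacy class of $W$ is infinite. So the group von Neumann algebra $N=L(W)$ is
a $\II$ factor. The group algebras of the finite subgroups of $W$ show that $N$
is hyperfinite. The canonical unitaries $u_g$, $g\in W$, form an orthonormal
basis of $L^2(N)$, so $N$ has density $\lambda$.

A $\II$ factor is simple, so a non-zero $*$-homomorphism $\pi:N\to M_i$ is
one-to-one. Then $g\mapsto\pi(u_g)+1-\pi(1)$ embeds $G$ into $U(M_i)$,
contradicting $(\alpha)$.
\end{proof}

\begin{Conclusion}\label{3.2}
If $\mu^+<\lambda=\cf(\lambda)<2^\mu$, then there is no universal $\II$ factor of
density $\lambda$. Moreover, at least $2^\mu$ tracial algebras of density
$\lambda$ are needed to accommodate all the hyperfinite $\II$ factors of density
$\lambda$.
\end{Conclusion}

\begin{proof}
Use \ref{3.1} with $\kappa=\lambda$.
\end{proof}

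The same groups also deal with complete theories. For this, and again in \S5, we
use a standard observation.

\begin{Fact}\label{3.3}
Let $M$ be a tracial algebra not of type {\rm I}. Let $e\ne0$ be the central
projection of its type $\II$ part, and $c=\tr(e)$. Every finite group $Q$ has a
homomorphism $v:Q\to U(eM)$ such that the elements $v(q)$ are pairwise orthogonal
in $L^2(M)$, each of norm $\sqrt c$.
\end{Fact}

\begin{proof}
The projection $e$ is a sum of $|Q|$ equivalent projections, so $eM$ contains a
unital copy of the $|Q|\times|Q|$ matrices. On this copy $\tr$ is $c$ times the
normalized trace. Let $v$ be the regular representation.
\end{proof}

\begin{Conclusion}\label{3.4}
If $(*)$ of \ref{3.1} holds and $M$ is not of type {\rm I}, then $\Th(M)$ has no
universal model of density $\lambda$.
\end{Conclusion}

\begin{proof}
Given a candidate $M_0$, take $G$ as in \ref{3.1}$(\alpha)$. By
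$q\mapsto v(q)+1-e$, every finite subgroup of $G$ embeds into $U(M)$ with
distinct elements at distance $\sqrt{2c}$. As $G$ is locally finite, by
compactness and the L\"owenheim--Skolem theorem it embeds into $U(M')$ for some
model $M'$ of $\Th(M)$ of density $\lambda$. So $M'$ does not embed into $M_0$.
\end{proof}

Recall from \cite{Sh:ol} that conditions $\varphi_0,\varphi_1,\psi$ witness the
{\em olive property} if:
\begin{description}
\item[(a)] for any $k<\omega$ and $f_\beta:\beta\to2$ $(\beta<k)$ there are tuples
$\bar a_\alpha$ $(\alpha<k)$ such that
$\varphi_{f_\beta(\alpha)}(\bar a_\alpha,\bar a_\beta)$ for $\alpha<\beta$, and
$\psi(\bar a_\alpha,\bar a_\beta,\bar a_\gamma)$ whenever $\alpha<\beta<\gamma$
and $f_\gamma$ vanishes on $[\alpha,\beta]$,
\item[(b)] no model has tuples $\bar a_0,\dots,\bar a_3$ with
$\varphi_0(\bar a_0,\bar a_\ell)$ for $\ell=1,2,3$,
$\varphi_1(\bar a_1,\bar a_\ell)$ for $\ell=2,3$, and
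$\psi(\bar a_0,\bar a_2,\bar a_3)$.
\end{description}

\begin{Claim}\label{3.5}
If $M$ is not of type {\rm I}, then $\Th(M)$ has the olive property, witnessed by
quantifier free closed conditions.
\end{Claim}

\begin{proof}
We use $5$-tuples $p,p',p''$ of unitaries, with coordinates named as in \S2. Let
$\varphi_0(p,p')$ say that $yw'_hy^{-1}=w'_{\sigma h}$ for $h\in T$. Let
$\varphi_1(p,p')$ say that $y'w_hy'^{-1}=w_h$ and $z'w_hz'^{-1}=w_{\tau h}$ for
$h\in T$, and that $\|w_t-w_r\|_2\ge\sqrt{2c}$. Let $\psi(p,p',p'')$ say that
$y'^{-1}y$ commutes with $z''$. For (a), apply \ref{1.2} and \ref{3.3} to the
finite group $G(\bar Z)$ with $Z_\beta=f_\beta^{-1}\{1\}$. Clause (b) is
\ref{1.3} with $\eta=0$.
\end{proof}

\section{Singular densities}

Since \ref{3.1} allows $\kappa<\lambda$, we only have to bound the covering
number. The bound is well known (see \cite{KS}).

\begin{Fact}\label{4.1}
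If $\kappa$ is regular and $\beta<\kappa\le\aleph_\beta$, then
$\cov(\aleph_\beta,\kappa^+,\kappa^+,\kappa)\le\aleph_\beta$.
\end{Fact}

\begin{proof}
We use induction on $\beta$. If $\aleph_\beta=\kappa$, one set suffices.
Otherwise take the union of suitable families for the ordinals in
$[\kappa,\omega_\beta)$; it has size $\le\aleph_\beta$. If $\beta$ is a
successor, each subset of $\omega_\beta$ of size $\le\kappa$ is bounded. If
$\beta$ is a limit, each such subset is a union of $|\beta|<\kappa$ bounded sets,
and we use the regularity of $\kappa$.
\end{proof}

\begin{Conclusion}\label{4.2}
If $\lambda$ is singular, $\lambda<\aleph_\lambda$ and $\lambda<2^{<\lambda}$,
then $(*)$ of \ref{3.1} holds for some $\mu,\kappa$. With \ref{3.2}, this
completes the proof of Theorem A.
\end{Conclusion}

\begin{proof}
Let $\lambda=\aleph_\beta$, so $\beta<\lambda$. Choose $\mu<\lambda$ with
$2^\mu>\lambda$, and let $\kappa=(\mu+|\beta|)^{++}$. Then $\kappa<\lambda$ and
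\ref{4.1} applies.
\end{proof}

\begin{Conclusion}\label{4.3}
Let $\lambda$ be weakly inaccessible, or singular with $\lambda<\aleph_\lambda$.
Then the following are equivalent:
\begin{description}
\item[(a)] there is a universal $\II$ factor of density $\lambda$,
\item[(b)] some tracial algebra of density $\lambda$ contains every hyperfinite
$\II$ factor of density $\lambda$,
\item[(c)] $2^{<\lambda}=\lambda$.
\end{description}
\end{Conclusion}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Theorem A. That (c) implies (a)
is known, for every uncountable $\lambda$; we recall the reason. By \cite{FHS3}
there is a $\II$ factor $L$ such that every separable $\II$ factor embeds into an
ultrapower of $L$. By compactness, every $\II$ factor of density $\le\lambda$
embeds into a model of $\Th(L)$ of density $\lambda$. Under (c) this theory has a
special, hence universal, model of density $\lambda$; the construction in
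\cite[\S5.1]{CK} applies to metric structures.
\end{proof}

\section{The strict order property}

\begin{Discussion}
A continuous theory has the {\em strict order property} if for some formula
$\varphi(\bar x,\bar y)$ and $\epsilon>0$ the relation $\varphi=0$ is a
quasi-order in every model, and there are arbitrarily long finite sequences with
\[\varphi(\bar a_i,\bar a_j)=0\quad\text{and}\quad
\varphi(\bar a_j,\bar a_i)\ge\epsilon\qquad\text{for }i<j.\]
This implies SOP$_n$ for every $n\ge3$.

The order of projections does not give it, since the trace bounds the length of
an $\epsilon$-separated chain. We order commutants instead. That spectral gap
makes a commutant definable is a known idea; see \cite{FGHS}, \cite{Go}, and
\cite{FJP} for matrix algebras. We need one formula for arbitrarily many nested
commutants, and we get it from the finite quotients of one Kazhdan group.
\end{Discussion}

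Let $g_0,\dots,g_5$ be the elementary matrices which generate
$\Lambda=\SL_3(\mathbb Z)$. This group has property (T) (see \cite{BHV}). So
there is $K<\infty$ such that for every unitary representation $\pi$ of $\Lambda$
and every vector $x$,
\begin{equation}\tag{T}
\|x-Px\|\le K\max_{i<6}\|\pi(g_i)x-x\|,
\end{equation}
where $P$ is the orthogonal projection onto the invariant vectors.

\begin{Definition}\label{5.2}
All variables range over the operator norm unit ball, and $\bar a,\bar b$ are
$6$-tuples. Let
\begin{align*}
\varrho(\bar a,x)&=\inf_y\Big(\|x-y\|_2+K\max_{i<6}\|a_iy-ya_i\|_2\Big),\\
\varphi(\bar a,\bar b)&=\sup_x\ \max\big(\varrho(\bar a,x)-\varrho(\bar b,x),\,0\big).
\end{align*}
\end{Definition}

In every tracial algebra $\varphi(\bar a,\bar a)=0$ and
$\varphi(\bar a,\bar a'')\le\varphi(\bar a,\bar a')+\varphi(\bar a',\bar a'')$.
So $\varphi=0$ is always a quasi-order.

\begin{Claim}\label{5.3}
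Let $\pi:\Lambda\to U(M)$ be a homomorphism with finite image $Q$, let
$a_i=\pi(g_i)$, and let $Px=|Q|^{-1}\sum_{u\in Q}uxu^*$. Then
$\varrho(\bar a,x)=\|x-Px\|_2$ for $x$ in the unit ball.
\end{Claim}

\begin{proof}
Taking $y=Px$ gives $\le$. For the converse, $P$ extends to the projection onto
the invariant vectors for the conjugation action of $\Lambda$ on $L^2(M)$. So for
every $y$, by (T),
\[\|x-Px\|_2\le\|x-y\|_2+\|y-Py\|_2\le\|x-y\|_2+K\max_{i<6}\|a_iy-ya_i\|_2.\qedhere\]
\end{proof}

\begin{Lemma}\label{5.4}
Let $M$ and $c$ be as in \ref{3.3}, let $\epsilon=\sqrt{c/2}$, and let $I$ be a
finite set of primes. Then the unit ball of $M$ contains tuples $\bar a_F$ and
elements $x_F$, for $F\subseteq I$, such that
\begin{description}
\item[($\alpha$)] if $F\subseteq F'$, then
$\varrho(\bar a_F,x)\le\varrho(\bar a_{F'},x)$ for every $x$,
\item[($\beta$)] $\varrho(\bar a_F,x_{F'})=0$ if $F\cap F'=\emptyset$, and
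$\varrho(\bar a_F,x_{F'})\ge\epsilon$ otherwise.
\end{description}
\end{Lemma}

\begin{proof}
Let $Q=\prod_{p\in I}\SL_3(\mathbb F_p)$, and let $Q_F$ be the subgroup of
elements supported on $F$. Reduction modulo the primes in $F$ gives a
homomorphism $\theta_F:\Lambda\to Q_F$. It is onto, by the Chinese remainder
theorem and since each $\SL_3(\mathbb F_p)$ is generated by elementary matrices.
Take $e$ and $v:Q\to U(eM)$ from \ref{3.3}, and put
\[\bar a_F=\langle v(\theta_F(g_i))+1-e:i<6\rangle.\]
By \ref{5.3}, $\varrho(\bar a_F,x)$ is the distance in $L^2(M)$ from $x$ to the
space of vectors fixed by $Q_F$. This space decreases as $F$ grows, which gives
$(\alpha)$.

Choose $q_{F'}\in Q$ which is non-central in each coordinate $p\in F'$ and trivial
in the others. Let $x_{F'}=v(q_{F'})$, and let $m$ be the size of the orbit of
$q_{F'}$ under conjugation by $Q_F$. The projection of $x_{F'}$ onto the fixed
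vectors is an average of $m$ orthogonal vectors of norm $\sqrt c$. Hence
$\varrho(\bar a_F,x_{F'})^2=c(1-1/m)$. Now $m=1$ if $F\cap F'=\emptyset$, and
$m\ge2$ otherwise.
\end{proof}

\begin{Theorem}\label{5.5}
Let $M$ be a tracial algebra not of type {\rm I}, and $\epsilon$ as in \ref{5.4}
(so $\epsilon=1/\sqrt2$ for a $\II$ factor).
\begin{enumerate}
\item For $F,F'\subseteq I$ we have $\varphi(\bar a_F,\bar a_{F'})=0$ if
$F\subseteq F'$, and $\varphi(\bar a_F,\bar a_{F'})\ge\epsilon$ otherwise. In
particular $\Th(M)$ has the strict order property.
\item $\Th(M)$ has {\rm TP}$_2$. That is, for some formula $\vartheta(x,\bar y)$
and every $k$ there are $\bar d_{ij}$ $(i,j<k)$ such that
\begin{description}
\item[(i)] for each $f:k\to k$ some $x$ has $\vartheta(x,\bar d_{i,f(i)})=0$ for
all $i$,
\item[(ii)] $\vartheta(x,\bar d_{ij})+\vartheta(x,\bar d_{ij'})\ge\epsilon$ for
all $x$ and $i$ and all $j\ne j'$.
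\end{description}
\end{enumerate}
With \ref{3.5}, this proves Theorem B.
\end{Theorem}

\begin{proof}
1) The first case is \ref{5.4}$(\alpha)$. In the second, take
$p\in F\setminus F'$ and apply \ref{5.4}$(\beta)$ to $x_{\{p\}}$.

2) Let
$\vartheta(x,\bar a,\bar b)=\varrho(\bar a,x)+\max(\epsilon-\varrho(\bar b,x),0)$.
Let $I$ consist of distinct primes $p_{ij}$, put $F_{ij}=\{p_{ij'}:j'\ne j\}$, and
let $\bar d_{ij}=(\bar a_{F_{ij}},\bar a_{\{p_{ij}\}})$. For (i) use $x_F$ with
$F=\{p_{i,f(i)}:i<k\}$. For (ii), by \ref{5.4}$(\alpha)$,
\[\vartheta(x,\bar d_{ij})\ge\varrho(\bar a_{F_{ij}},x)\ge
\varrho(\bar a_{\{p_{ij'}\}},x)\ge\epsilon-\vartheta(x,\bar d_{ij'}).\qedhere\]
\end{proof}

\begin{Remark}
Separable tracial algebras of type I are stable \cite{FHS1}. So nothing lies
between the two extremes: the theory of a separable tracial algebra is either
stable, or has both the strict order property and TP$_2$.
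\end{Remark}

\section{Saturated ultrapowers}

For first order theories the strict order property implies maximality in
Keisler's order. Here is the parallel for our algebras. We use the following
theorem of Malliaris and Shelah \cite[\S10]{MS}.

\begin{Fact}\label{6.1}
Let $\mathcal U$ be a regular ultrafilter on $\lambda$ which is not good. Then in
$(\omega,<)^\lambda/\mathcal U$ there are a strictly increasing
$\langle k_i:i<\kappa_1\rangle$ and a strictly decreasing
$\langle l_j:j<\kappa_2\rangle$, with $\kappa_1,\kappa_2\le\lambda$ infinite and
regular, such that $k_i<l_j$ for all $i,j$, and no $m$ satisfies $k_i\le m\le l_j$
for all $i,j$.
\end{Fact}

\begin{Theorem}\label{6.2}
Let $M$ be a tracial algebra not of type {\rm I}, and let $\mathcal U$ be a
regular ultrafilter on $\lambda$. If the tracial ultrapower $M^{\mathcal U}$ is
$\lambda^+$-saturated, then $\mathcal U$ is good.
\end{Theorem}

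\begin{Remark}
The converse is Keisler's theorem \cite[\S6.1]{CK}, whose proof applies to metric
structures. So, for instance, a regular ultrafilter saturates the hyperfinite
$\II$ factor exactly when it saturates every countable theory.
\end{Remark}

\begin{proof}[Proof of \ref{6.2}]
Otherwise take $k_i,l_j$ as in \ref{6.1}, represented by functions on $\lambda$
which are everywhere $\le l_0$. For each $\nu<\lambda$ choose by \ref{5.5}(1)
tuples $\bar b^\nu_m$ in $M$, for $m\le l_0(\nu)$, such that
$\varphi(\bar b^\nu_m,\bar b^\nu_{m'})$ is $0$ if $m\le m'$ and is $\ge\epsilon$
if $m>m'$. For $k\le l_0$ let $\bar b_k$ be the tuple in $M^{\mathcal U}$
represented by $\langle\bar b^\nu_{k(\nu)}:\nu<\lambda\rangle$. By \L o\'s's
theorem the type
\[\{\varphi(\bar b_{k_i},\bar x)=0:i<\kappa_1\}\cup
\{\varphi(\bar x,\bar b_{l_j})=0:j<\kappa_2\}\]
is finitely satisfiable. Let $\langle\bar x^\nu:\nu<\lambda\rangle$ represent a
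realization. Let $m(\nu)$ be the largest $m\le l_0(\nu)$ with
$\varphi(\bar b^\nu_m,\bar x^\nu)<\epsilon/2$, and $0$ if there is none.

Fix $i$ and $j$. For $\mathcal U$-most $\nu$, both
$\varphi(\bar b^\nu_{k_i(\nu)},\bar x^\nu)$ and
$\varphi(\bar x^\nu,\bar b^\nu_{l_j(\nu)})$ are $<\epsilon/2$. For such $\nu$ we
have $k_i(\nu)\le m(\nu)$. By the triangle inequality also
$\varphi(\bar b^\nu_{m(\nu)},\bar b^\nu_{l_j(\nu)})<\epsilon$, so
$m(\nu)\le l_j(\nu)$. Thus $k_i\le m/\mathcal U\le l_j$ for all $i,j$, a
contradiction.
\end{proof}

\section{Open problems}

Among the uncountable $\lambda<2^{<\lambda}$, Theorem A omits only the singular
fixed points and the successors $\lambda=\mu^+$ with $2^{<\mu}\le\lambda<2^\mu$.

\begin{Problem}
Can the assumption $\lambda<\aleph_\lambda$ be removed from \ref{4.2}? By
\ref{3.1}, only those $\lambda$ for which the covering numbers are large remain.
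\end{Problem}

\begin{Problem}
Let $\mu$ be a singular strong limit with $2^\mu>\mu^+$. Can there be a universal
$\II$ factor of density $\mu^+$?
\end{Problem}

\begin{Problem}
If CH fails, there is no universal $\II$ factor of density $\aleph_1$, by Ozawa's
argument. Is it consistent with the failure of CH that some $\II$ factor of
density $\aleph_1$ contains all the hyperfinite $\II$ factors of density
$\aleph_1$?
\end{Problem}

\end{document}
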